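# Domains whose fixed ring is a ring of differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group Γ act faithfully on a complex domain R with fixed ring D(X), where X is a smooth affine variety. A theorem of Tikaradze asserts that R is the ring of differential operators on a Galois cover of X. We show that this fails in every dimension at least 2, and even for a simply connected X. We prove a sharp replacement: the assertion holds for $R^N$, for some abelian normal subgroup N, and every pair (Γ, N) occurs. When X is not covered by affine lines, we compute the Picard group of D(X) and classify all such R.

## 1. Introduction

Varieties are irreducible. Algebras, automorphisms and bimodules are over ℂ unless stated otherwise. Throughout, X is a smooth affine variety, Γ is a finite group, and $A_n=D(\mathbb A^n)$ is the Weyl algebra.

A **Γ-extension** of D(X) is a domain R with a faithful Γ-action such that $R^\Gamma=D(X)$. It is **geometric** if $R\cong D(Y)$, equivariantly and over D(X), for a Γ-Galois étale cover Y → X.

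### Previous results

Smith [S] proved that $A_1$ has no Γ-extension with Γ nontrivial and solvable. Cannings and Holland [CH] proved that Γ-extensions are geometric when X is a curve and Γ is solvable, by computing Pic D(X) for curves. Alev and Polo [AP] showed that $R\cong R^\Gamma\cong A_n$ forces Γ = 1. The strongest statement in the literature is Tikaradze's [T, Theorem 1]:

> **(T)** Every Γ-extension of D(X) is geometric.

He deduces that D(X) has no nontrivial Γ-extension when X is simply connected. Both statements are false. I know of no earlier counterexample or correction.

**Example 1.** Let $B=\mathbb C\langle x^{\pm1},u^{\pm1}\rangle/(ux+xu)$. It has commuting derivations
$$\delta_1(x^iu^j)=i\,x^iu^j,\qquad \delta_2(x^iu^j)=\tfrac j2\,x^iu^j .$$
The Ore extension $R=B[s;\delta_1][t;\delta_2]$, with st = ts, is a domain. Let ℤ/2 act by u ↦ −u, fixing x, s and t. The fixed ring has basis $x^iu^{2j}s^at^b$. It is $D(\mathbb G_m^2)$, with $y=u^2$, $s=x\partial_x$ and $t=y\partial_y$.

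The units of any D(Y) are functions, so they commute. The units x and u of R do not. Hence R is not isomorphic to any D(Y). Tensoring with $A_{n-2}$ gives a counterexample in each dimension n ≥ 2.

The error is in [T, Proposition 1], which asserts that in characteristic p the centre Z of the fixed ring is central in R. The centre of $R\rtimes\Gamma\cong\operatorname{End}_{R^\Gamma}(R)$ is indeed a copy of Z. However, it acts by right multiplication, and need not be the copy inside R. In Example 1, $x^p\in Z$ anticommutes with u for odd p.

### New results

Write $\hat N$ for the character group of a finite abelian group N.

**Theorem A.** *Let R be a Γ-extension of D(X), with X and Γ arbitrary. There is an abelian normal subgroup N ⊂ Γ such that the Γ/N-extension $R^N$ is geometric, say $R^N\cong D(Y)$. Moreover $R=\bigoplus_{\chi\in\hat N}R_\chi$ is strongly graded, so each $R_\chi$ is an invertible D(Y)-bimodule.*

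*In particular, Γ is abelian if X is simply connected.*

**Theorem B.**

1. *For every finite group Γ and abelian normal subgroup N, there is a Γ-extension R of some D(X) with the following property: for a normal subgroup M, the extension $R^M$ is geometric if and only if M ⊃ N.*
2. *There is a simply connected X of dimension 6 such that D(X) has a ℤ/2-extension.*

Thus (T) holds for a given group Γ and all X **if and only if** Γ has no nontrivial abelian normal subgroup.

Call X **𝔸¹-uniruled** if there is a variety V and a dominant morphism V × 𝔸¹ → X that does not factor through V. Subvarieties of tori, and smooth affine curves other than 𝔸¹, are not 𝔸¹-uniruled. Let $\operatorname{Pic}^\flat X$ be the group of line bundles with flat connection.

**Theorem C.** *Suppose X is not 𝔸¹-uniruled.*

1. $\operatorname{Pic}D(X)\cong\operatorname{Pic}^\flat X\rtimes\operatorname{Aut}X$.
2. *The Γ-extensions of D(X) are exactly the algebras D(B), where B is a twisted Γ-cover of X (defined in §5.2) that is a domain. The extension D(B) is geometric if and only if B is commutative.*

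Part 1 extends the Cannings–Holland computation from curves to all dimensions.

**Corollary D.** *(T) holds for all finite groups if X is a curve, or if X is simply connected and not 𝔸¹-uniruled.*

So (T) holds for all varieties of dimension n exactly when n ≤ 1.

**Theorem E.** *Suppose $A_n$ has a Γ-extension R with Γ ≠ 1. Then n ≥ 2 and Γ is abelian. No $R_\chi$ with χ ≠ 1 is free as a right $A_n$-module. Every reduction $R_k$ to positive characteristic, as in §3.1, has zero divisors.*

**What is not proved.** I do not exclude abelian Γ for $A_n$ with n ≥ 2. The argument in [T] for that case rests on the faulty proposition. By Theorem E, it would suffice to know that every invertible $A_n$-bimodule comes from an automorphism. This is asserted in [D], but the lifting theorem used there has counterexamples [KF], so I do not rely on it.

**Method.** Reduction modulo p, the two lemmas of §2, and the outline of §3.4 come from [T]. The main new ingredient is Proposition 3.2. It uses a degree bound independent of p to carry the domain hypothesis into characteristic p. Unlike [T], we do not need the Howlett–Isaacs theorem, which depends on the classification of finite simple groups.

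## 2. Preliminaries

Recall that D(X) is a simple Noetherian domain with centre ℂ. We often use the following fact: in a domain over an algebraically closed field, every algebraic element is a scalar.

**Lemma 2.1** (cf. [T, Lemma 4]). *If R is a Γ-extension of A = D(X), there are finitely many $a_i,b_i\in R$ with*
$$\sum_i a_i\,g(b_i)=\delta_{g,1}\qquad(g\in\Gamma).\tag{1}$$

*Proof.* A nonzero ideal I of R contains the nonzero invariant ideal $\bigcap_g gI$. By the Bergman–Isaacs theorem [M, Ch. 1], a non-nilpotent ring without |Γ|-torsion has nonzero invariants. So I meets the simple ring A nontrivially, and I = R. Thus R is simple. Its centre is a field algebraic over $Z(R)^\Gamma=\mathbb C$, so it is ℂ.

If g is conjugation by a unit u, then $u^{|\Gamma|}$ is central. So u is a scalar and g = 1. The skew group ring of an outer action on a simple ring is simple [M, Ch. 2]. Hence the ideal $R\,(\sum_g g)\,R$ of $R\rtimes\Gamma$ contains 1, which is (1). ∎

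Put $\operatorname{tr}=\sum_g g$. In any ring with a Γ-action satisfying (1),
$$r=\sum_i a_i\operatorname{tr}(b_ir)=\sum_i\operatorname{tr}(ra_i)\,b_i.\tag{2}$$
So the ring is finitely generated and projective over its fixed ring on both sides.

If M is a normal subgroup, the elements $|M|^{-1}\operatorname{tr}_M(a_i)$ and $\operatorname{tr}_M(b_i)$ satisfy (1) for Γ/M acting on $R^M$. In particular that action is faithful.

Condition (1) is equivalent to the surjectivity of
$$\operatorname{can}:R\otimes_{R^\Gamma}R\to\prod_\Gamma R,\qquad a\otimes b\mapsto(a\,g(b))_g .$$
For a commutative ring it says that $\operatorname{Spec}R\to\operatorname{Spec}R^\Gamma$ is an étale Γ-torsor [CHR, Theorem 1.3].

We use Kashiwara's equivalence [HTT, Theorem 1.6.1] for the diagonal of X × X, in the following form.

**(K)** *Let P be a D(X)-bimodule on which ad f is locally nilpotent for every f ∈ O(X). Let L be the centralizer of O(X) in P. Then the operators ad θ, for vector fields θ, form a flat connection on L, and multiplication $L\otimes_{O(X)}D(X)\to P$ is bijective.*

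**Lemma 2.2** (cf. [T, Lemma 6]). *Let R be a Γ-extension of D(X). Suppose that ad f is locally nilpotent on R for all f ∈ O(X), and that the centralizer B of O(X) is commutative. Then R is geometric.*

*Proof.* By (K), $R=B\otimes_{O(X)}D(X)$. Also $B^\Gamma=O(X)$. The map can for R is obtained from the map can for B by applying $-\otimes_{O(X)}D(X)$. This functor is faithfully exact, so can is surjective for B. Since B is a domain, Y = Spec B is a connected Γ-Galois cover of X.

The derivation ad θ of B extends θ, so it is the unique lift of θ to Y. Therefore the multiplication on $B\otimes_{O(X)}D(X)$ is that of D(Y). ∎

## 3. Proof of Theorem A

Put A = D(X), and fix $a_i,b_i$ as in (1).

### 3.1 Reduction modulo p

Choose a smooth projective compactification $\bar X$ of X whose boundary H is a simple normal crossings divisor. Choose a finitely generated subring S ⊂ ℂ, containing 1/|Γ|, over which this pair has a model. We take $\bar X_S$ smooth and projective with geometrically connected fibres, $H_S$ a relative simple normal crossings divisor, and $X_S=\bar X_S\setminus H_S$ affine. For $X=\mathbb A^n$ we use the standard model.

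Let $A_S$ be the ring of crystalline differential operators on $X_S$. By generic freeness we may assume that it is a projective S-module.

By (2), $R=\sum a_iA$. Put $R_S=\sum a_iA_S$. Enlarge S so that $\operatorname{tr}(a_i)\in A_S$ and so that $R_S$ contains
$$1,\quad b_i,\quad g(a_i),\quad a_ia_j,\quad xa_i,$$
where x runs through a finite set of algebra generators of $A_S$. Then $R_S$ is a Γ-stable subring satisfying (1), with fixed ring $A_S$. By (2) it is projective over $A_S$, hence over S, and $R_S\otimes_S\mathbb C=R$.

A **point** will mean a closed point of Spec S. We write k for an algebraic closure of its residue field and p for its characteristic. A subscript k denotes base change. The ring $R_k$ satisfies (1) and has fixed ring $A_k$. An element of $R_S$ that vanishes at a Zariski dense set of points is zero.

The domain $A_k$ is Azumaya over its centre $Z=O(T^*X_k^{(1)})$, in which the functions on the base $X_k^{(1)}$ form the subring $O(X_k)^p$ [BMR, §1.3 and Theorem 2.2.3]. Put $Q_0=\operatorname{Frac}A_k$ and $K_0=\operatorname{Frac}Z$.

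The Noetherian ring $R_k$ is semiprime. Indeed, the trace of its nilpotent radical is a nilpotent ideal of $A_k$, hence zero, and (2) then shows that the radical is zero. Let Q be the semisimple Goldie quotient ring of $R_k$.

Nonzero elements of $A_k$ are regular in $R_k$, by projectivity, so $Q_0\subset Q$. A regular element of $R_k$ acts injectively, hence bijectively, on the finite-dimensional right $Q_0$-space $R_kQ_0$. Therefore
$$Q=R_kQ_0,\qquad Q^\Gamma=Q_0 .$$
In particular Q embeds in a matrix ring over $Q_0$, so it satisfies a polynomial identity.

### 3.2 Degrees

Let $\mathcal D$ be the sheaf of crystalline logarithmic differential operators on $(\bar X,H)$. It is generated by functions and vector fields tangent to H. Its part $\mathcal D^{\le m}$ of order at most m is a vector bundle. Over S or over k, put
$$F_m=H^0\big(\bar X,\ O(mH)\otimes\mathcal D^{\le m}\big),\qquad \deg y=\min\{m\ge0:y\in F_m\}.$$
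This is an exhaustive algebra filtration of $A_S$, or of $A_k$, by finitely generated modules over the base. Reduction at a point does not increase degree.

**Lemma 3.1.** *In $A_k$ we have $\deg(y^m)=m\deg y$.*

*Proof.* For y ≠ 0, deg y is the maximum of the order of y and its pole orders along the components of $H_k$. The order is additive on products.

Let η be the generic point of a component, with local equation t. Then t is a normal element of $\mathcal D_\eta$. The quotient $\mathcal D_\eta/t\mathcal D_\eta$ is a domain, because its associated graded ring is a polynomial ring over k(η). So each pole order is additive on products too. ∎

For r in $R_S$ or $R_k$, define
$$|r|=\max_i\deg\operatorname{tr}(b_ir),\qquad \|r\|=\max_{i,j}\deg\operatorname{tr}(b_ira_j).$$
By (2), $\operatorname{tr}(b_irr')=\sum_j\operatorname{tr}(b_ira_j)\operatorname{tr}(b_jr')$. For an invariant element y, we also have $|\Gamma|\,y=\sum_i\operatorname{tr}(a_i)\operatorname{tr}(b_iy)$. Hence
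$$|rr'|\le\|r\|+|r'|,\qquad \deg y\le|y|+c_0,\tag{3}$$
where $c_0=\max_i\deg\operatorname{tr}(a_i)$.

### 3.3 The key proposition

Call a k-subalgebra E ⊂ Q **admissible** if it is finite-dimensional, Γ-stable, and spanned by elements e with the following property: for some g ∈ Γ depending on e, we have er = g(r)e for all r ∈ Q.

**Proposition 3.2.** *After inverting a nonzero element of S, the only admissible subalgebra at any point is k.*

*Proof.* Let $c=\max_{g,i}\|g(b_i)\|$, computed over S. Let E be admissible at some point.

*Step 1: $E\subset R_k$.* The set $ER_k=R_kE$ is a Γ-stable ring, finitely generated as a right $A_k$-module. Its fixed ring A′ is therefore finite over Z, and $A_k\subset A'\subset Q_0$.

Since $A_k$ is Azumaya, $A'=A_k\otimes_ZZ'$, where Z′ is the centralizer of $A_k$ in A′. The ring Z′ lies in $K_0$ and is finite over the normal ring Z. So Z′ = Z and $A'=A_k$. For e ∈ E we get $\operatorname{tr}(b_ie)\in A_k$, and (2) gives $e\in R_k$.

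*Step 2: |e| ≤ c for all e ∈ E.* Let U be the k-span of the elements $g(b_i)$. It is Γ-stable, so EU ⊂ UE. The element
$$y=\operatorname{tr}(b_ie)=\sum_g g(b_i)\,g(e)$$
lies in UE. Hence $y^m\in U^mE$ for all m. Lemma 3.1 and (3) give
$$m\deg y=\deg(y^m)\le mc+\max_{e'\in E}|e'|+c_0 .$$
The maximum is finite because E is finite-dimensional. Letting m → ∞ gives deg y ≤ c.

*Step 3: E has no zero divisors.* Let $V=\sum_i a_iF_cA_S\subset R_S$. This finitely generated S-module does not depend on E or on the point. After localizing S, we may assume that V is free. By generic base change, we may also assume that $F_cA_S\otimes k\to F_cA_k$ is onto at every point. By Step 2 and (2), E then lies in the image of V ⊗ k.

Since $R_S$ is projective over S, the equation vv′ = 0 in $R_S$ defines a closed subscheme of $\mathbb P(V)\times_S\mathbb P(V)$. Its generic fibre is empty, because $V\otimes_S\mathbb C$ embeds in the domain R. Its image in Spec S is closed, so after a further localization the subscheme is empty.

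Thus E is a finite-dimensional domain over k, and E = k. ∎

**Corollary 3.3.** *At every point, Q is simple, and the kernel N of the action of Γ on the centre K of Q is abelian.*

*Proof.* The span of the central idempotents of Q is admissible, so Q is simple. By Kaplansky's theorem it is finite-dimensional over K. By Skolem–Noether, N acts by inner automorphisms.

Let $\tilde N\subset Q^\times$ be the group of units that induce elements of N. It is Γ-stable, and $\tilde N/K^\times\cong N$. Its centre has finite index, so its commutator subgroup is finite by Schur's theorem. The k-span of this commutator subgroup is admissible. Hence $[\tilde N,\tilde N]\subset k^\times$, and N is abelian. ∎

### 3.4 The ring $R^N$ is geometric

The group Γ has finitely many subgroups. So one abelian normal subgroup N occurs in Corollary 3.3 for a Zariski dense set Σ of points. Put G = Γ/N and $R'=R^N$. Then $R'_S=R_S^N$ is a model of R′, with reductions $R'_k=R_k^N$.

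Fix a point of Σ. The group G acts faithfully on K, and semilinearly on the K-algebra $Q^N$. Galois descent gives
$$Q^N=K\otimes_{K^G}Q_0 .$$
So Z is central in $Q^N$. The centralizer of $A_k$ in $Q^N$ is the commutative ring $K\otimes_{K^G}K_0$.

Since $A_k$ is Azumaya, it follows that $R'_k=A_k\otimes_ZZ_1$, with $Z_1$ commutative and $Z_1^G=Z$. The map can for $R'_k$ is obtained from that for $Z_1$ by applying $A_k\otimes_Z-$. By faithful flatness, Spec $Z_1$ is a G-torsor over $W=T^*X_k^{(1)}$.

Since p ∤ |G|, this torsor is pulled back from $X_k^{(1)}$. We recall why (cf. [T, Lemma 1]). The affine line over an algebraically closed field has no nontrivial connected Galois étale cover of degree prime to p. So any G-torsor on W × 𝔸¹ is isomorphic, over $\mathbb A^1_{k(W)}$, to the pullback of its restriction to W × {0}. By normality the isomorphism extends to W × 𝔸¹. Now apply this to the pullback of our torsor along the scaling map W × 𝔸¹ → W.

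We conclude that
$$R'_k=A_k\otimes_{O(X_k)^p}C$$
for a finite étale $O(X_k)^p$-algebra C. Extend the order filtration to $R'_k$ by giving C order 0. The associated graded ring is étale over $O(T^*X_k)$, hence reduced. Therefore:

- (a) $\operatorname{ord}(r^m)=m\operatorname{ord}(r)$.
- (b) The operator ad f lowers order for $f\in O(X_k)$, and elements of order 0 commute with each other.
- (c) A nonzero element of order less than p that centralizes $O(X_k)$ has order 0. Indeed, all fibre derivatives of its symbol vanish, and Euler's identity applies.

Now let $r\in R'_S$, with reduction $\bar r$. Averaging (2) over N gives $r^m=\sum_i a_i'\operatorname{tr}(b_ir^m)$, where $a_i'$ is the N-average of $a_i$. We have ord ≤ deg on $A_k$. So (3) gives
$$\operatorname{ord}(\bar r^m)\le m\|r\|+c_1,$$
with $c_1$ independent of m. By (a), $\operatorname{ord}\bar r\le\|r\|$. This bound does not depend on the point.

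By (b), any product of ‖r‖ + 1 operators ad f with $f\in O(X_S)$ kills r at every point of Σ. Hence it kills r. So ad f is locally nilpotent on R′ for all f ∈ O(X).

Suppose that $r,r'\in R'_S$ centralize $O(X_S)$. By (b) and (c), they commute at every point of Σ with p > max(‖r‖, ‖r′‖). These points are still dense, so rr′ = r′r. Since ℂ is flat over S, such elements span the centralizer of O(X) in R′. That centralizer is therefore commutative. By Lemma 2.2, R′ = D(Y) is geometric.

Finally, decompose $R=\bigoplus R_\chi$ under N. Since R is a domain, the χ with $R_\chi\neq0$ form a subgroup of $\hat N$. By faithfulness this subgroup is all of $\hat N$. Each $R_\chi R_{\chi^{-1}}$ is a nonzero ideal of the simple ring D(Y), so the grading is strong. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 Every pair (Γ, N) occurs

The construction is a cocycle twist. Let V be a faithful representation of $\hat N\rtimes\Gamma$. Choose a nonzero invariant polynomial f vanishing at all points with nontrivial stabilizer. Put U = {f ≠ 0} and X = U/Γ.

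Let $D(U)_\chi$ be the χ-eigenspace of N in D(U). The subgroups N and $\hat N$ commute, so
$$R=\bigoplus_{\chi\in\hat N}D(U)_\chi\cdot\chi\ \subset\ D(U)\rtimes\hat N$$
is a subalgebra. The group Γ acts on it faithfully by $g(d\cdot\chi)=g(d)\cdot{}^g\chi$. We have $R^N=D(U/N)$ and $R^\Gamma=D(X)$.

Choose coordinates $x_i$ on V that are eigenvectors for $N\times\hat N$. Let $\chi_i$ be the N-weight of $x_i$, and let $\xi_i$ be the symbol of $\partial_i$. In gr R, taken for the order filtration, the elements $x_i\chi_i$ and $\xi_i\chi_i^{-1}$ commute up to roots of unity. Their ordered monomials are linearly independent, so they generate a skew polynomial ring. The ring gr R is obtained from it by inverting the central element f. Hence R is a domain.

If M ⊃ N, then $R^M=D(U/M)$ is geometric.

Conversely, suppose $R^M$ is geometric, so that O(X) acts locally ad-nilpotently on it. For χ ≠ 1, Galois theory provides $h\in O(X)=O(U)^\Gamma$ with χ(h) ≠ h. The operator ad h preserves every summand of R. On $D(U)_\chi\cdot\chi$ it multiplies symbols by h − χ(h), so it is injective there. Hence $R^M\subset R^N$. Since Γ/M acts faithfully on $R^M$, we get N ⊂ M. ∎

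### 4.2 A simply connected example

Let $\mathbb G_m$ act freely on $\tilde X=SL_2\times\mathbb A^1$ by
$$(g,z)\mapsto\big(g\operatorname{diag}(t,t^{-1}),\,tz\big).$$
The quotient $X_0$ is a line bundle over $SL_2/\mathbb G_m$. It is a smooth affine threefold homotopy equivalent to the 2-sphere. So $X=X_0\times X_0$ is simply connected.

**Construction.** Let $C=D(\tilde X\times\tilde X)$. The torus $\mathbb G_m^2$ has generating vector fields $\xi_i=h_i+z_i\partial_i$ for i = 1, 2, where $h_i$ is a left-invariant field on the i-th copy of $SL_2$. Write $C=\bigoplus_{\lambda\in\mathbb Z^2}C_\lambda$, where ad $\xi_i$ acts on $C_\lambda$ by $\lambda_i$. As for any principal torus bundle,
$$D(X)=C_0/(\xi_1C_0+\xi_2C_0).$$

Let w be the automorphism of C given on each factor by right translation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $SL_2$, together with the Fourier transform $z_i\mapsto\partial_i$, $\partial_i\mapsto-z_i$. Then
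$$w(\xi_i)=-\xi_i-1,\qquad w(C_\lambda)=C_{-\lambda},\qquad w^2|_{C_\lambda}=(-1)^{\lambda_1+\lambda_2}.$$

Put ε = (1,1). The automorphism w is an involution of the fixed ring of $w^2$. Inside the resulting skew group ring, $\tilde R=C_0\oplus C_\varepsilon w$ is a subalgebra. Each $\xi_i$ commutes with $C_0$, and for $c\in C_\varepsilon$ we have
$$\xi_i\,cw=c(\xi_i+1)w=-cw\,\xi_i .$$
So $R=\tilde R/(\xi_1\tilde R+\xi_2\tilde R)$ is a ℤ/2-graded algebra with even part D(X). Let ℤ/2 act by −1 on the odd part.

**The associated graded ring.** Filter C as follows. Functions on $SL_2\times SL_2$ have degree 0, vector fields on $SL_2\times SL_2$ have degree 2, and $z_i,\partial_i$ have degree 1. This filtration is preserved by w and by the torus.

The ring gr C is a polynomial ring in ten variables over $O(SL_2\times SL_2)$. We can take the symbols $\bar\xi_i$ as variables in place of the symbols of the $h_i$. Hence C is a filtered free left $\mathbb C[\xi_1,\xi_2]$-module, and
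$$\operatorname{gr}R=\Lambda_0\oplus\Lambda_\varepsilon w,\qquad \Lambda=\operatorname{gr}C/(\bar\xi_1,\bar\xi_2).$$
Here subscripts denote torus weights. The ring Λ is a polynomial ring over $O(SL_2\times SL_2)$, so it is a UFD whose units are scalars. Since $0\ne z_1z_2\in\Lambda_\varepsilon$, the ℤ/2-action is faithful.

**R is a domain.** Suppose (a + bw)(c + dw) = 0 in gr R, with both factors nonzero. Then
$$ac+b\,w(d)=0,\qquad ad+b\,w(c)=0 .$$
These equations force a, b, c, d all to be nonzero. The fraction u = −b/a has weight ε and satisfies c = u·w(d) and d = u·w(c). Hence u·w(u) = 1.

Write u = α/β in lowest terms. The elements α and β are homogeneous, since they divide homogeneous elements. Both sides of w(α)/w(β) = β/α are in lowest terms, so β is a scalar multiple of w(α). The weight of u is therefore twice the weight of α. This is impossible, because ε ∉ 2ℤ². So gr R is a domain, and so is R. ∎

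## 5. Proof of Theorem C and Corollary D

### 5.1 Invertible bimodules

The next proof adapts to higher dimension the use of ad-nilpotent elements in [ML] and [CH].

**Proposition 5.1.** *Let Y be smooth, affine and not 𝔸¹-uniruled, and let P be an invertible D(Y)-bimodule. There is a unique automorphism τ of O(Y) such that all the operators*
$$\delta_f(m)=fm-m\,\tau(f),\qquad f\in O(Y),$$
*are locally nilpotent on P.*

*Proof.* Put A = D(Y) and $\Lambda=\operatorname{gr}A=O(T^*Y)$.

Choose a nonzero right-linear map v: P → A. If $0\ne m_0\in\ker v$, then $m\mapsto m_0v(m)$ is a nonzero element of square zero in the domain $\operatorname{End}_A(P)\cong A$. So v is injective, and we identify P with a right ideal I. The left action is then an isomorphism
$$\phi:A\to A'=\{q\in\operatorname{Frac}A:\ qI\subset I\}.$$
Note that I ⊂ A′.

Orders and principal symbols σ extend multiplicatively to Frac A, and commutators still induce the Poisson bracket on symbols. For q ∈ A′ we have σ(q) gr I ⊂ gr I. Since Λ is normal, σ(q) ∈ Λ.

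Let 0 ≠ f ∈ O(Y). Put h = σ(φ(f)) and ∂ = {h, −}. The operator ad φ(f) is locally nilpotent on A′. So every element of gr I is killed by a power of ∂.

We claim that ∂ is locally nilpotent on all of Λ. Consider the homomorphism $e^{t\partial}:\Lambda\to\Lambda[[t]]$. Fix 0 ≠ j ∈ gr I, and let z ∈ Λ. For every m ≥ 0, the series
$$e^{t\partial}(j)\,e^{t\partial}(z)^m=e^{t\partial}(jz^m)$$
is a polynomial in t. So $e^{t\partial}(z)$ is a rational function of t over Frac Λ whose powers have a common denominator. It is therefore a polynomial, which proves the claim.

Thus ∂ defines a $\mathbb G_a$-action on $T^*Y$. By hypothesis, the resulting dominant map $T^*Y\times\mathbb A^1\to Y$ is independent of the second variable. So {h, O(Y)} = 0, which means that h ∈ O(Y).

Hence φ(f) has order 0, and τ(f) = σ(φ(f)) defines an algebra endomorphism of O(Y). Each $\delta_f$ lowers order on I, so it is locally nilpotent.

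If two endomorphisms $\tau_1,\tau_2$ have this property, then right multiplication by $\tau_1(f)-\tau_2(f)$ is locally nilpotent on I. So $\tau_1=\tau_2$.

Let P′ be another invertible bimodule, with endomorphism τ′. On $P\otimes_{O(Y)}P'$, the operator $m\mapsto fm-m\,\tau'\tau(f)$ is a sum of two commuting locally nilpotent operators. So the endomorphism attached to the quotient $P\otimes_AP'$ is τ′τ. Applying this to $P\otimes_AP^{-1}$ and $P^{-1}\otimes_AP$ shows that τ is invertible. ∎

Extend τ to an automorphism of D(Y), and apply (K) to P with its right action twisted by τ. We obtain
$$P=L\otimes_{O(Y)}D(Y),\qquad L=\{\ell\in P: f\ell=\ell\,\tau(f)\text{ for all }f\},\tag{4}$$
with flat connection $\nabla_\theta\ell=\theta\ell-\ell\,\tau(\theta)$.

By faithful flatness L is finitely generated. It carries a connection, so it is a vector bundle. Its rank is that of P, namely 1.

Conversely, every triple (τ, L, ∇) defines an invertible bimodule by these formulas. So the homomorphism Pic D(Y) → Aut Y given by τ has kernel $\operatorname{Pic}^\flat Y$, and it is split by the action of Aut Y on D(Y). This proves Theorem C(1).

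### 5.2 The classification

A **twisted Γ-cover** of X consists of the following data.

1. An abelian normal subgroup N ⊂ Γ and a connected Γ/N-Galois étale cover Y → X.
2. A strongly graded algebra $B=\bigoplus_{\chi\in\hat N}L_\chi$ with $L_1=O(Y)$. Each $L_\chi$ is then a line bundle, and $f\ell=\ell\,\tau_\chi(f)$ for $\ell\in L_\chi$, for an automorphism $\tau_\chi$ of O(Y).
3. Flat connections on the left O(Y)-modules $L_\chi$ satisfying
$$\nabla_\theta(\ell\ell')=(\nabla_\theta\ell)\,\ell'+\ell\,\nabla_{\tau_\chi(\theta)}\ell'\qquad(\ell\in L_\chi,\ \ell'\in B).$$
4. An action of Γ on the algebra B extending its action on O(Y), such that N acts on $L_\chi$ through χ and $g(\nabla_\theta\ell)=\nabla_{g\theta}(g\ell)$.

Define $D(B)=B\otimes_{O(Y)}D(Y)$, with the commutation rule
$$\theta\,\ell=\ell\,\tau_\chi(\theta)+\nabla_\theta\ell\qquad(\ell\in L_\chi).$$
This is a direct sum of bimodules of the form (4). Condition 3 says that the multiplication of B induces bimodule maps between their tensor products, so D(B) is an associative algebra. By condition 4, Γ acts on it faithfully, with fixed ring $D(Y)^{\Gamma/N}=D(X)$.

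*Proof of Theorem C(2).* Suppose B is a domain. Let T be the finite group formed by the $\tau_\chi$. The ring $O(Y)^T$ is central in B and in $\operatorname{gr}D(B)=B\otimes_{O(Y)}O(T^*Y)$. Let F be its fraction field.

By Galois descent, the rational vector fields on Y have a T-invariant basis $\xi_1,\dots,\xi_n$. Then gr D(B) embeds in
$$\big(B\otimes_{O(Y)^T}F\big)[\xi_1,\dots,\xi_n],$$
a polynomial ring in central variables over a domain. So D(B) is a Γ-extension.

Conversely, let R be a Γ-extension, and take N and Y from Theorem A. Since Y → X is finite and surjective, Y is not 𝔸¹-uniruled. Write $R_\chi=L_\chi\otimes D(Y)$ as in (4).

The proof of Proposition 5.1 gives $\tau_{\chi\psi}=\tau_\psi\tau_\chi$, so $L_\chi L_\psi\subset L_{\chi\psi}$. Equality follows from $R_\chi R_\psi=R_{\chi\psi}$ by faithful flatness. Thus $B=\bigoplus L_\chi$ is a strongly graded subalgebra of the domain R. It is Γ-stable, by the uniqueness of the $\tau_\chi$. Conditions 3 and 4 follow from the formula for ∇. Hence R = D(B).

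If B is commutative, then all $\tau_\chi$ are trivial. So O(X) acts locally ad-nilpotently on D(B), with centralizer B. By Lemma 2.2, D(B) is geometric.

If instead D(B) = D(Y′) is geometric, then O(Y) lies in the centralizer O(Y′) of O(X). So O(Y) acts locally ad-nilpotently, and all $\tau_\chi$ are trivial. Then B centralizes O(X), so B ⊂ O(Y′) is commutative. ∎

### 5.3 Proof of Corollary D

If X = 𝔸¹, then Γ is abelian by Theorem A, and hence trivial by Smith's theorem [S].

Any other smooth affine curve is not 𝔸¹-uniruled, so R = D(B). In the notation above, B ⊗ F is a finite-dimensional division algebra over the function field F of a complex curve. By Tsen's theorem it is commutative. So R is geometric.

Now let X be simply connected and not 𝔸¹-uniruled. Then Y = X and $O(X)^\times=\mathbb C^\times$.

The compactification $\bar X$ is also simply connected, so $\operatorname{Pic}\bar X$ embeds in $H^2(\bar X,\mathbb Z)$. The kernel of restriction to $H^2(X,\mathbb Z)$ is generated by the boundary components. Hence $c_1:\operatorname{Pic}X\to H^2(X,\mathbb Z)$ is injective. A flat line bundle on X is topologically trivial, so each $L_\chi$ is free.

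A generator u of $L_\chi$ is a unit of R, and $u^{|\Gamma|}\in O(X)^\times=\mathbb C^\times$. So u is a scalar and χ = 1. Thus Γ = 1. ∎

## 6. Proof of Theorem E

Theorem A shows that Γ is abelian, and Corollary D shows that n ≥ 2.

Suppose $R_\chi$ is free. It has rank one, so $R_\chi=uA_n$. Then $1\in uR_{\chi^{-1}}$, so u is a unit, and $u^{|\Gamma|}\in A_n^\times=\mathbb C^\times$. Hence u is a scalar and χ = 1.

For the last assertion, take a subgroup M ⊂ Γ of prime index l. Identity (1) for Γ/M shows that $R_k^M$ is strongly ℤ/l-graded, with identity component $A_n(k)$. So it suffices to prove the following.

**Proposition 6.1.** *Let k be algebraically closed of characteristic p, and let l ≠ p be a prime. A strongly ℤ/l-graded k-algebra R with $R_0=A=A_n(k)$ is not a domain.*

*Proof.* Suppose it is. Let $Q=\bigoplus Q_i$ be its division ring of fractions. The centre Z of A is a polynomial ring, and $Q_0$ has degree $d=p^n$ over $K_0=\operatorname{Frac}Z$. The invertible bimodule $P=R_1$ defines an automorphism σ of Z by mz = σ(z)m for m ∈ P, and $\sigma^l=1$.

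If σ = 1, then $P=A\otimes_ZL$ for a line bundle L over Z, and L is free. A generator of L is a unit of R whose l-th power lies in $A^\times=k^\times$. It is therefore a scalar, which is absurd.

So σ has order l. The centralizer of $K_0$ in Q is $Q_0$. Hence Q has centre $F=K_0^\sigma$ and degree ld. Take the primary decomposition $Q=Q'\otimes_FQ''$, with Q′ of degree l.

The algebra $Q\otimes_FK_0$ is Brauer equivalent to $Q_0$, so $K_0$ splits Q′. After conjugating the decomposition, we may assume $K_0\subset Q'$. Then Q′ is a cyclic algebra: there is a nonzero y ∈ Q′ with
$$yz=\sigma(z)y\quad(z\in K_0),\qquad y^l=a\in F^\times.$$
Since Q′ is a division algebra, a is not a norm from $K_0$. Also $y\in Q_1$.

Let J be the fractional ideal of Z generated by the reduced norms of the elements of $Py^{-1}\subset Q_0$. Let 𝔫 be a maximal ideal of $Z^\sigma$. The module $P_{\mathfrak n}$ is projective over the semilocal Azumaya algebra $A_{\mathfrak n}$ and has the same rank. So it is free on one generator s = qy, with $q\in Q_0$. Thus $J_{\mathfrak n}$ is generated by Nrd(q). In particular J is invertible, so J = Zf for some f.

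The element s is a unit of $R_{\mathfrak n}$. Therefore
$$\operatorname{Nrd}(s^l)=N_{K_0/F}(\operatorname{Nrd}q)\,a^d$$
is a unit of $Z_{\mathfrak n}$. This holds for all 𝔫, so $N_{K_0/F}(f)\,a^d\in Z^\times=k^\times$.

Elements of $k^\times$ are l-th powers, hence norms. So $a^d$ is a norm. So is $a^l$, and gcd(d, l) = 1. Hence a is a norm, a contradiction. ∎
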